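\documentclass[journal,onecolumn,10pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\F}{\mathbb{F}}
\newcommand{\rk}{\operatorname{rank}}

\begin{document}
\title{Group Lifting and Memory Lower Bounds for PDAs\\ with Linear Subpacketization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A placement delivery array (PDA) describes a coded caching scheme with uncoded placement and one-shot delivery. We ask how many of the $K$ subfiles of a file each of $K$ users must cache in order to obtain a fixed coding gain $g$. A lifting construction based on group actions shows that $O(K^{k/(2k+1)})$ subfiles suffice, where $k=\lfloor (g-1)/2\rfloor$. We prove that this order is optimal, for every $g$ and every PDA delivery, when the placement is defined by boundedly many linear conditions. The same exponent is optimal for placements defined by fixed polynomial equations. The proof rests on a rank inequality for pairs of complementary subspaces. For unrestricted PDAs, we raise the exponent $1/3$ in the lower bound of Alon, Moitra and Sudakov to $4/11$ for $g=5$, and to a value tending to $1/e$ as $g$ grows. The results extend to any subpacketization $f$, and they give the optimal order among all PDAs when $g\le4$ or $f\ge K^{g/2-1}$. The construction contains the parameters of the $2^r$-lifting of Aravind, Sarvepalli and Thangaraj as a special case, and it also improves known exponents for gains that grow polynomially with $K$.
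\end{abstract}

\section{Introduction}
In coded caching, one broadcast serves several users, each of whom cancels the unwanted terms with the help of its cache \cite{MN}. The number of users served per transmission is the \emph{coding gain}. The original scheme splits files into exponentially many subfiles at a fixed memory ratio, and this has motivated the study of schemes whose \emph{subpacketization} $f$ is linear in the number of users $K$. Most such schemes are described by placement delivery arrays (PDAs) \cite{YCTC}. Equivalently, they are bipartite graphs decomposed into induced matchings \cite{SZG,STD}.

Aravind, Sarvepalli and Thangaraj \cite{AST,AST2} build large PDAs from small ones by lifting. Let $Z$ be the number of subfiles of each file held in a cache. Their $2^r$-lifting theorem gives gain $2^r$ with
\begin{equation}\label{eq:ast}
f=K,\qquad Z=K\Big(1-\frac{r+1}{2^r}\Big)+r\qquad\text{whenever }2^r\mid K .
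\end{equation}
Their recursive basic lifting gives the same gain with $Z=O(K^{1-1/r})$, as do the non-half-sum packings of \cite{CWWC}. Smaller caches come from error-correcting codes. Alon, Moitra and Sudakov \cite{AMS} exchange coordinates between a row label and a column label according to a codeword, and obtain $Z=K^{1/2+\epsilon}$ with gain $K^{c\epsilon^3}$. Wang \emph{et al.} \cite{WPCWC} use this operation to construct PDAs from Hamming distances. With the parameters of a simplex code, their consecutive-layer construction gives $Z=O(K^{(g/2-1)/(g-1)})$ for gain $g=2^r$.

Less is known in the other direction. An entropy argument in \cite{AMS} gives $Z=\Omega(K^{1/3})$ for every gain $g\ge3$. Together with \cite{WPCWC}, this settles the order for $f=K$ and $g=3,4$. We know of no larger exponent for any fixed $g$. Bounds on the rate at a given subpacketization are studied in \cite{CHWW}. Table~\ref{tab:exp} compares the earlier exponents with ours.

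\begin{table}[h]
\caption{Exponent of $K$ in the least cache size $Z$ for gain $g$ and $f=K$.}\label{tab:exp}
\centering
\begin{tabular}{lccccc}
\toprule
Gain $g$ & $3,4$ & $5,6$ & $7,8$ & $9,10$ & $\to\infty$\\
\midrule
Upper bound obtainable from \cite{WPCWC} & $1/3$ & $3/7$ & $3/7$ & $7/15$ & $1/2$\\
Upper bound $\theta_g$, this paper & $1/3$ & $2/5$ & $3/7$ & $4/9$ & $1/2$\\
Lower bound for linear or polynomial placements, this paper & $1/3$ & $2/5$ & $3/7$ & $4/9$ & $1/2$\\
Lower bound $\lambda_g$ for all PDAs, this paper & $1/3$ & $4/11$ & $18/49$ & $32/87$ & $1/e$\\
Lower bound for all PDAs \cite{AMS} & $1/3$ & $1/3$ & $1/3$ & $1/3$ & $1/3$\\
\bottomrule
\end{tabular}
\end{table}

The contributions of this paper are the following.
\begin{enumerate}
\item[i)] We give a lifting construction from an arbitrary group action. It recovers \eqref{eq:ast}, handles every gain and subpacketization, and improves the gain $K^{c\epsilon^3}$ above to $K^{c\epsilon^2}$.
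\item[ii)] We prove that the construction is order-optimal among PDAs with a linear placement, for every fixed gain and every subpacketization. No structure is assumed for the delivery.
\item[iii)] We prove lower bounds for all PDAs. They match the construction when $g\le4$ or $f\ge K^{g/2-1}$. For $f=K$ and every $g\ge5$, they exceed the bound of \cite{AMS} by a power of $K$.
\end{enumerate}
For unrestricted placements with $g\ge5$ and $f=K$, a gap remains between our bounds.

Section~\ref{sec:pre} states the problem and the main theorem. Section~\ref{sec:lift} contains the constructions. Section~\ref{sec:ent} treats arbitrary PDAs, and Section~\ref{sec:lin} treats linear and polynomial placements. Section~\ref{sec:res} completes the proof of the main theorem and gives numerical comparisons. Section~\ref{sec:con} concludes.

\section{Preliminaries}\label{sec:pre}
\subsection{Coded caching schemes from PDAs}
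Logarithms are to base 2. A $(K,f,Z,S)$ \emph{PDA} is an $f\times K$ array, filled with stars and $S$ distinct integers, that satisfies two conditions.
\begin{enumerate}
\item[C1.] Every column has $Z$ stars.
\item[C2.] (Blackburn property) If distinct cells $(x,y)$ and $(x',y')$ hold the same integer, then $(x,y')$ and $(x',y)$ hold stars.
\end{enumerate}
We call the cells $(x,y')$ and $(x',y)$ arising in C2 \emph{mirrored cells}. The PDA is \emph{$g$-regular} if every integer occurs $g$ times.

Such a PDA gives a scheme for $K$ users and $N$ files with subpacketization $f$, memory ratio $M/N=Z/f$ and rate $R=S/f$ \cite{YCTC}. The stars specify the placement and the integers specify the delivery. A $g$-regular PDA has $R=K(1-M/N)/g$, so for small caches gain $g$ corresponds to rate about $K/g$.

Replacing an integer entry by a star preserves C2 and does not increase $S$. An array with C2 and at most $Z$ stars per column can therefore be made into a PDA with exactly $Z$ stars per column.

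\begin{definition}\label{def:lin}
A PDA has an \emph{$L$-linear placement} if, for some finite field $\F_q$, its rows and columns can be labelled injectively by vectors of $\F_q^u$ and $\F_q^v$ so that
\begin{enumerate}
\item $q^u\le Lf$ and $q^v\le LK$, and
\item the mirrored cells lie in a union of at most $L$ affine subspaces of $\F_q^{u+v}$, each with at most $LKZ$ points.
\end{enumerate}
\end{definition}
For example, suppose the stars are the pairs of words of a fixed length within a given Hamming distance, as in \cite{AMS,WPCWC}, or the intersecting pairs of sets of fixed sizes, as in \cite{SZG}. The stars are then given by equalities between coordinates. Writing the letters in binary shows that $L$ stays bounded as the alphabet grows.

\subsection{Main theorem}
Fix $g\ge3$ and put $k=\lfloor(g-1)/2\rfloor$. For $0\le m\le g-1$, let
\[
\Gamma_{g,m}(K,f)=\Big(K^{m(m+1)}f^{(g-m)(g-m-1)}\Big)^{-\frac1{g(g-1)}},\qquad
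\Gamma_g(K,f)=\max_m\Gamma_{g,m}(K,f).
\]
The sum $m(m+1)+(g-m)(g-m-1)$ is at most $g(g-1)$, and it is smallest at $m=k$. Hence
\begin{equation}\label{eq:scale}
\Gamma_g(LK,Lf)\ge\Gamma_g(K,f)/L\quad(L\ge1),\qquad K\,\Gamma_g(K,K)=K^{\theta_g},\quad\text{where }\theta_g=\frac{k}{2k+1}.
\end{equation}
Define a second exponent $\lambda_g$ by the recursion
\begin{equation}\label{eq:kappa}
\kappa_k=1,\qquad \kappa_{a-1}=1+\min\Big\{\kappa_a,\ \frac{(a-1)\kappa_a}{1+2\kappa_a}\Big\}\quad(2\le a\le k),\qquad \lambda_g=\frac{\kappa_1}{1+2\kappa_1}.
\end{equation}

\begin{theorem}[Main theorem]\label{th:main}
Fix $g\ge3$, $1/g<\rho<1/(g-1)$ and $L\ge g+1$. Let $\gamma$ be the least memory ratio of a PDA with $K$ users, subpacketization $f$ and rate $R\le\rho K$. Let $\gamma_L$ be the least memory ratio among such PDAs with an $L$-linear placement. For all sufficiently large $K$ and $f$, the following hold, with constants depending only on $g,\rho,L$.
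\begin{enumerate}
\item[(a)] $\gamma\le\gamma_L=\Theta(\Gamma_g(K,f))$.
\item[(b)] $\gamma=\Theta(\Gamma_g(K,f))$ if $g\le4$, or $f\ge K^{g/2-1}$, or $K\ge f^{g/2-1}$.
\item[(c)] $\gamma=\Omega\big((Kf)^{-(1-\lambda_g)/2}\big)$. Here $\lambda_g\ge4/11$ for $g\ge5$, and $\lambda_g\to1/e$ as $g\to\infty$.
\end{enumerate}
In particular, for $f=\Theta(K)$ the least $Z$ is $\Theta(K^{\theta_g})$ among $L$-linear placements. Among all PDAs it is $\Omega(K^{\lambda_g})$ and $O(K^{\theta_g})$.
\end{theorem}

\section{Lifting constructions}\label{sec:lift}
\subsection{Group lifting}
The next construction extends the coordinate exchange of \cite{AMS,WPCWC} to any group action. It puts stars only on explicit sets that contain the mirrored cells, rather than on a whole Hamming ball.

Let a group $G$ of order $g$ act on a finite set $\Omega$, and let $D\subseteq\Omega$. Give each $\omega\in\Omega$ a finite alphabet $Q_\omega$, the same along each orbit. Regard $t\in\prod_\omega Q_\omega$ as the cell in row $t|_D$ and column $t|_{\Omega\setminus D}$. The group acts on cells by $t^h(\omega)=t(h\omega)$. For $h\ne1$, put
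\[
E_h=\{\omega\in D: h\omega\notin D\},\qquad W_h=\{t: t(\omega)=t(h\omega)\text{ for all }\omega\in E_h\},\qquad \pi_h=\prod_{\omega\in E_h}|Q_\omega|^{-1}.
\]
Place stars on $\bigcup_{h\ne1}W_h$. Give two of the remaining cells the same integer exactly when they lie in the same orbit.

\begin{theorem}[Group lifting]\label{th:group}
The resulting $f\times K$ array satisfies C2 and has at most $Kf/g$ distinct integers. Each $W_h$ occupies a fraction $\pi_h$ of every column.
\end{theorem}
\begin{proof}
Let $h\ne1$, and let $z$ be the cell in the row of $t$ and the column of $t^h$. For $\omega\in E_{h^{-1}}$ we have $h^{-1}\omega\notin D$, so
\[
z(h^{-1}\omega)=t^h(h^{-1}\omega)=t(\omega)=z(\omega).
\]
Thus $z\in W_{h^{-1}}$. Applying this in both orders to two cells of one orbit gives C2.

If $t^h=t$ with $h\neq1$, then $t\in W_h$. So every orbit that contains a non-star cell has $g$ elements, and there are at most $Kf/g$ such orbits. Finally, in a given column, membership in $W_h$ prescribes exactly the row coordinates in $E_h$.
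\end{proof}

\subsection{Lifting by binary codes}
\begin{corollary}\label{cor:code}
Let $v_1,\dots,v_d$ span $\F_2^r$, and let $K=q_1\cdots q_d$ with positive integers $q_l$. There is a $2^r$-regular $(K,K,Z,K(K-Z)/2^r)$ PDA with
\begin{equation}\label{eq:span}
K-Z=\sum_{\Delta:\ \{v_l\}_{l\in\Delta}\text{ spans }\F_2^r}\ \ \prod_{l\in\Delta}(q_l-1).
\end{equation}
\end{corollary}
\begin{proof}
Take $\Omega=\{1,\dots,d\}\times\{0,1\}$ and $D=\{1,\dots,d\}\times\{0\}$, with an alphabet of size $q_l$ at $(l,0)$ and $(l,1)$. Let $h\in\F_2^r$ exchange these two points when $h\cdot v_l=1$.

For a cell $(x,y)$, put $\Delta=\{l:x_l\ne y_l\}$. The cell lies in $W_h$ exactly when $h\cdot v_l=0$ for all $l\in\Delta$. It is therefore a non-star exactly when $\{v_l\}_{l\in\Delta}$ spans. Counting rows in a fixed column gives \eqref{eq:span}. The action preserves $\Delta$, so the orbit of a non-star cell consists of $2^r$ non-star cells.
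\end{proof}

Take a basis $v_1,\dots,v_r$ and its sum $v_{r+1}$, with $q_1=\dots=q_r=2$ and $q_{r+1}=K/2^r$. Then \eqref{eq:span} gives $K-Z=(r+1)K/2^r-r$, which is exactly \eqref{eq:ast}. For $r\geq2$ this choice has $Z>K/4$. When $r$ is small compared with $\log K$, other choices do much better.

\begin{corollary}[Growing gain]\label{cor:grow}
Let $K=2^d$ and $2^r=K^\beta$ with $r\ge1$. Put
\[
\alpha=\beta+\min\Big\{\log\tfrac32,\ \tfrac12+\sqrt{\beta/2}\Big\}.
\]
If $\alpha<1$, there is a $2^r$-regular $K\times K$ PDA with $Z\le K^\alpha$.
\end{corollary}
\begin{proof}
Use the preceding construction with all $q_l=2$ and with independent uniform vectors $v_l$. For $h\ne0$, the number $n_h=|\{l:h\cdot v_l=1\}|$ is binomial with parameters $(d,1/2)$, and $Z\le\sum_{h\ne0}2^{d-n_h}$. This sum has mean $(2^r-1)(3/2)^d$, which gives the first bound.

By Hoeffding's inequality, $\Pr[n_h<d/2-\sqrt{rd/2}]\le e^{-r}$. Since $(2^r-1)e^{-r}<1$, some choice avoids all these events, which gives the second bound. Using the better of the two choices we have $Z\le K^\alpha<K$, so the chosen vectors span.
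\end{proof}

\subsection{Lifting by subsets}
For a fixed gain that need not be a power of two, let $G=\mathbb Z_g$ act by translation on its own $j$-element subsets. Let $D$ consist of the subsets that contain $0$. Then
\begin{equation}\label{eq:counts}
|D|=\frac jg\binom gj,\qquad |\Omega\setminus D|=\frac{g-j}g\binom gj,\qquad |E_h|=\frac{j(g-j)}{g(g-1)}\binom gj\quad(h\neq0).
\end{equation}

\begin{example}
Take $g=6$, $j=3$ and alphabets of size $q\ge2$. Then $K=f=q^{10}$, $R\le K/6$ and $Z\le5q^4=5K^{2/5}$.
\end{example}

\begin{theorem}\label{th:upper}
Let $g\ge3$ and $1/g<\rho<1/(g-1)$. For all large $K$ and $f$, there is a PDA with a $(g+1)$-linear placement, $R\le\rho K$ and $Z/f=O(\Gamma_g(K,f))$.
\end{theorem}
\begin{proof}
Choose $\eta\in(0,1)$ with $(1+\eta)^2=\rho g$, and assume $\eta K,\eta f\ge1$. The rays through the points $(j,g-j)$, $0\le j\le g$, subdivide the nonnegative quadrant. Hence there are $m\in\{0,\dots,g-1\}$ and reals $U,V\ge1$ with
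\[
\eta f=U^{m/g}V^{(m+1)/g},\qquad \eta K=U^{(g-m)/g}V^{(g-m-1)/g}.
\]
Apply Theorem~\ref{th:group} to the subsets of $\mathbb Z_g$ of sizes $m$ and $m+1$ together. As alphabets, use binary vector spaces of dimensions $\lfloor\log U/\binom gm\rfloor$ and $\lfloor\log V/\binom g{m+1}\rfloor$, respectively. By \eqref{eq:counts}, the array has $f_0\le\eta f$ rows and $K_0\le\eta K$ columns. All the $\pi_h$ have a common value $\pi\ge1/f_0$. Rounding loses at most a factor 2 per coordinate, so
\[
\pi\le2^{2^g}\Big(U^{m(g-m)}V^{(m+1)(g-m-1)}\Big)^{-\frac1{g(g-1)}}=2^{2^g}\Gamma_{g,m}(\eta K,\eta f)=O(\Gamma_g(K,f)).
\]

Tile an array of size $2^{\lceil\log f\rceil}\times2^{\lceil\log K\rceil}$ with copies of this array that use disjoint sets of integers. This is a basic lifting in the sense of \cite{AST}. Keep the first $f$ rows and the first $K$ columns. The result satisfies C2 and has at most $(f+f_0)(K+K_0)/g\le\rho Kf$ integers. Each column has at most $2gf\pi$ stars. Add stars until every column has $Z=\min\{f,\lceil2gf\pi\rceil\}$ of them. Since $f\pi\ge1$, we have $f\pi\le Z\le3gf\pi$.

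Label each row and column by the binary expansion of its tile number, followed by its label within the tile. The mirrored cells lie in the $g-1$ subspaces given by the equations of the $W_h$. Each of these has at most $4Kf\pi\le4KZ$ points. So the placement is $(g+1)$-linear.
\end{proof}

\section{Lower bounds for arbitrary PDAs}\label{sec:ent}
A \emph{$g$-block} is a set of $g$ cells holding the same integer. Let $B$ be the largest number of pairwise disjoint $g$-blocks in a PDA. All our lower bounds are stated in terms of $B$, which is large whenever the rate is low.

\begin{lemma}\label{lem:blocks}
Let $\rho<1/(g-1)$ and $\epsilon=(1-(g-1)\rho)/2$. If $R\le\rho K$ and $Z/f\le\epsilon$, then $B\ge\epsilon Kf/g$.
\end{lemma}
\begin{proof}
An integer that occurs $n$ times supplies at least $(n-g+1)/g$ disjoint blocks. Summing over the integers gives $gB\ge K(f-Z)-(g-1)S\ge\epsilon Kf$.
\end{proof}

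\subsection{Entropy of a random block}
As in \cite{AMS}, we consider a random induced matching. The argument there uses three of its edges, whereas ours uses all of them, up to one.

Assume $B\ge1$, fix $B$ disjoint blocks, and order the cells of each. Let $T$ be a uniformly chosen block, with cells $(X_1,Y_1),\dots,(X_g,Y_g)$. Each pair $(X_i,Y_i)$ determines $T$. For $i\ne j$, the cell $(X_i,Y_j)$ is one of the $KZ$ stars.

For $a+b\le g$, let $w(a,b)$ be the average of $H(T\mid X_I,Y_J)$ over all disjoint index sets $I,J$ with $|I|=a$ and $|J|=b$. Then
\begin{equation}\label{eq:basic}
w(0,0)=\log B,\qquad w(1,0)\le\log K,\qquad w(0,1)\le\log f,\qquad w(1,1)\ge\log B-\log(KZ).
\end{equation}

\begin{lemma}\label{lem:w}
The function $w$ is nonnegative, and it is nonincreasing and convex in each argument. Moreover,
\begin{equation}\label{eq:split}
w(a+1,b)+w(a,b+1)\le w(a,b)\qquad(a+b<g).
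\end{equation}
\end{lemma}
\begin{proof}
Nonnegativity and monotonicity are immediate. For functions $C,U,V$ of $T$, the inequality $I(U;V\mid C)\ge0$ reads
\[
H(T\mid C,U)+H(T\mid C,V)\le H(T\mid C)+H(T\mid C,U,V).
\]
Take $C=(X_I,Y_J)$. If $U,V$ are two further $Y$'s, or two further $X$'s, with indices outside $I\cup J$, averaging gives convexity. If $(U,V)=(X_i,Y_i)$ with $i\notin I\cup J$, the last term vanishes, and averaging gives \eqref{eq:split}.
\end{proof}

\begin{theorem}\label{th:outer}
Every PDA satisfies $KZ\ge B\,\Gamma_{g,m}(K,f)$ for $m\in\{0,1,g-2,g-1\}$.
\end{theorem}
\begin{proof}
By \eqref{eq:basic}, it suffices to show that $w(1,1)\le-\log\Gamma_{g,m}$. For $m=0$ and $m=g-1$, this says $w(1,1)\le\log f$ and $w(1,1)\le\log K$, which follow from monotonicity.

For $1\le b\le g-1$, inequality \eqref{eq:split} and convexity give
\[
w(0,b)-w(0,b+1)\ge w(1,b)\ge b\,w(1,1)-(b-1)\,w(1,0).
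\]
Summing over $b$, we get
\[
\binom g2w(1,1)\le w(0,1)+\binom{g-1}2w(1,0)\le\log f+\binom{g-1}2\log K.
\]
This is the case $m=g-2$. Exchanging the two arguments of $w$ gives the case $m=1$.
\end{proof}

\subsection{Beyond the cube root}
\begin{theorem}\label{th:e}
Every PDA satisfies $KZ\ge B^{(1+\lambda_g)/2}$.
\end{theorem}
\begin{proof}
Replace $w(a,b)$ by $(w(a,b)+w(b,a))/2$. This makes $w$ symmetric, keeps Lemma~\ref{lem:w} valid, and does not change $w(0,0)$ or $w(1,1)$. We show by downward induction that
\begin{equation}\label{eq:ind}
w(a+1,0)\ge\kappa_a\,w(a+1,a)\qquad(1\le a\le k).
\end{equation}
All these terms are defined, since $2k+1\le g$. For $a=k$, the claim is monotonicity.

Suppose \eqref{eq:ind} holds for $a$. Put $\phi(b)=w(a,b)$ for $0\le b\le a+1$, and put $\delta=\phi(0)-\phi(1)$. By \eqref{eq:split}, \eqref{eq:ind} and symmetry,
\begin{equation}\label{eq:delta}
\delta\ge w(a+1,0)\ge\kappa_a\,\phi(a+1).
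\end{equation}
If $a\ge2$, let $\delta'=\phi(a-2)-\phi(a-1)$. The successive decrements of $\phi$ are nonnegative and nonincreasing. Hence $0\le\delta'\le\delta$, and
\[
\phi(0)-\phi(a-1)\ge\delta+(a-2)\delta',\qquad \phi(a-1)\le\phi(a+1)+2\delta'\le\delta/\kappa_a+2\delta'.
\]
We also have
\[
\delta+(a-2)\delta'\ge(\kappa_{a-1}-1)(\delta/\kappa_a+2\delta').
\]
Indeed, both sides are affine in $\delta'$, and the two terms of the minimum in \eqref{eq:kappa} give the inequality at $\delta'=0$ and at $\delta'=\delta$. Therefore $\phi(0)\ge\kappa_{a-1}\phi(a-1)$, which is \eqref{eq:ind} for $a-1$.

Now take $a=1$. By \eqref{eq:delta} and convexity, $\delta\ge\kappa_1\phi(2)\ge\kappa_1(\phi(0)-2\delta)$, so $\delta\ge\lambda_g\phi(0)$. Inequality \eqref{eq:split} gives $2w(1,0)\le w(0,0)$. Thus
\[
w(1,1)\le(1-\lambda_g)\,w(1,0)\le\frac{1-\lambda_g}2\log B,
\]
and the last bound in \eqref{eq:basic} completes the proof.
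\end{proof}

The proof uses only the total number of stars. It therefore shows that a bipartite graph with $B$ edge-disjoint induced matchings of size $g$ has at least $B^{(1+\lambda_g)/2}$ non-edges between its two sides. For a dense graph on $n+n$ vertices decomposed into induced matchings of size 5, this gives $\Omega(n^{15/11})$ non-edges, compared with $\Omega(n^{4/3})$ in \cite{AMS}.

\begin{lemma}\label{lem:limit}
For $g\ge5$, we have $\lambda_g\ge4/11$ and $|\lambda_g-1/e|\le8^{1-\lfloor2k/3\rfloor}$.
\end{lemma}
\begin{proof}
All $\kappa_a$ are at least 1. For $k\ge2$ this gives $\kappa_1\ge4/3$, and so $\lambda_g\ge4/11$.

The second term attains the minimum in \eqref{eq:kappa} exactly when $\kappa_a\ge(a-2)/2$, and in that case $\kappa_{a-1}\ge a/2$. Thus $\kappa_{a-1}\ge\min\{\kappa_a+1,a/2\}$ in all cases. By induction, $\kappa_a\ge\min\{1+k-a,(a+1)/2\}$. So the second term is used for all $2\le a\le2k/3$. The numbers $x_a=\kappa_a/(1+2\kappa_a)$ lie in $[1/3,1/2]$ and satisfy
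\[
x_n=\psi_n(x_{n+1})\quad(1\le n<\lfloor2k/3\rfloor),\qquad\text{where }\psi_n(x)=\frac{1+nx}{3+2nx}.
\]
On $[1/3,1/2]$ we have $0<\psi_n'(x)=n/(3+2nx)^2\le1/8$.

Let $I_n=\int_0^1t^n(1-t)e^{-t}\,dt$. Then $I_0=1/e$ and $I_1=3/e-1$, and integration by parts gives $n(I_{n-1}-I_n)=3I_n-I_{n+1}$. It follows that the numbers $x_n^*=I_{n-1}/(3I_{n-1}-I_n)$ satisfy $x_n^*=\psi_n(x^*_{n+1})$. They lie in $[1/3,1/2]$, and $x_1^*=1/e$. Since $\lambda_g=x_1$, the bound on $\psi_n'$ gives the result.
\end{proof}

\section{Linear and polynomial placements}\label{sec:lin}
\subsection{A rank inequality}
The inequality proved here is an analogue of the Plotkin bound \cite{Plotkin} for pairs of complementary subspaces. The two-families theorem for subspaces \cite{Lovasz} bounds the number of pairs in terms of their dimensions, whereas we need to bound the sizes of the cross intersections. The dimension count below was suggested by Bogomolov's inequality for vector bundles on a surface \cite{HL}, but it is elementary.

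Let $V$ be a finite-dimensional vector space over a field that contains distinct elements $t_1,\dots,t_g$.

\begin{lemma}\label{lem:van}
Let $A_i,B_i\subseteq V$ be subspaces with $A_i\cap B_i=0$ for $1\le i\le g$. Let $P(x,y)$ be a polynomial with coefficients in $V$ and total degree less than $g$. Suppose that, for every $i$, the coefficients of $P(t_i,y)$ lie in $A_i$ and those of $P(x,t_i)$ lie in $B_i$. Then $P=0$.
\end{lemma}
\begin{proof}
Take a nonzero $P$ of least degree with these properties. We have $P(t_i,t_i)\in A_i\cap B_i=0$ for all $i$, so $P(x,x)=0$ and $P=(x-y)P'$. Modulo $A_i$, we have $(t_i-y)P'(t_i,y)=0$, and hence $P'(t_i,y)=0$. Likewise $P'(x,t_i)=0$ modulo $B_i$. So $P'$ has the same properties and smaller degree, a contradiction.
\end{proof}

\begin{theorem}[Rank inequality]\label{th:rank}
Suppose $V=A_i\oplus B_i$ for $1\le i\le g$. For nonnegative integers $r,s$ with $r+s=g-1$,
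\[
\sum_{i,j}\dim(A_i\cap B_j)\le r\sum_i\dim A_i+s\sum_j\dim B_j-rs\dim V .
\]
\end{theorem}
\begin{proof}
Consider the linear maps
\[
\bigoplus_{i,j}(A_i\cap B_j)\xrightarrow{\ \partial_1\ }\bigoplus_iA_i^{\,r}\oplus\bigoplus_jB_j^{\,s}\xrightarrow{\ \partial_2\ }V^{rs}
\]
defined as follows. For $0\le l<r$ and $0\le n<s$, put $\partial_1(z)=(\xi,\zeta)$, where
\[
\xi_{il}=\sum_jt_j^lz_{ij},\qquad \zeta_{jn}=\sum_it_i^nz_{ij},\qquad\text{and put}\qquad \partial_2(\xi,\zeta)_{nl}=\sum_it_i^n\xi_{il}-\sum_jt_j^l\zeta_{jn}.
\]
Then $\partial_2\partial_1=0$. The theorem follows once $\partial_1$ is shown to be injective and $\partial_2$ surjective.

\emph{Injectivity.} Put $c_i=\prod_{j\ne i}(t_i-t_j)^{-1}$. For a polynomial $p$ of degree less than $g$, the sum $\sum_jc_jp(t_j)$ is its coefficient of degree $g-1$. So if $\sum_jc_jt_j^lp(t_j)=0$ for all $0\le l<r$, then $\deg p\le g-1-r=s$.

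Let $\partial_1(z)=0$. Interpolate a polynomial $P$, of degree less than $g$ in each variable, with $c_ic_jP(t_i,t_j)=z_{ij}$. From $\xi=0$, every $P(t_i,y)$ has degree at most $s$, so $\deg_yP\le s$. From $\zeta=0$, we get $\deg_xP\le r$ in the same way. Thus $P$ has total degree at most $g-1$. The polynomial $P(t_i,y)$ takes values in $A_i$ at $g$ points, so its coefficients lie in $A_i$. Likewise the coefficients of $P(x,t_j)$ lie in $B_j$. Lemma~\ref{lem:van} gives $P=0$, and so $z=0$.

\emph{Surjectivity.} Suppose that $(\varphi_{nl})\in(V^*)^{rs}$ annihilates the image of $\partial_2$. Put $P=\sum_{n,l}\varphi_{nl}x^ny^l$, which has total degree less than $g$. Varying $\xi_{il}$ shows that the coefficients of $P(t_i,y)$ lie in the annihilator $A_i^\perp$. Varying $\zeta_{jn}$ shows that those of $P(x,t_j)$ lie in $B_j^\perp$. Since $A_i^\perp\cap B_i^\perp=0$, Lemma~\ref{lem:van} applied in $V^*$ gives $P=0$.
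\end{proof}

Put
\[
\delta_g(u,v)=\min_{0\le m\le g-1}\frac{m(m+1)v+(g-m)(g-m-1)u}{g(g-1)},
\]
so that $\Gamma_g(q^v,q^u)=q^{-\delta_g(u,v)}$.

\begin{corollary}\label{cor:rank}
Let $E$ be a finite-dimensional space over any field $\F$, and let $x_i:E\to\F^u$ and $y_i:E\to\F^v$ be linear maps. If $\rk(x_i,y_i)\ge n$ for $1\le i\le g$, where $n\geq0$ is an integer, then $\rk(x_i,y_j)\ge n-\delta_g(u,v)$ for some $i\ne j$.
\end{corollary}
\begin{proof}
Field extensions preserve ranks, so we may assume that $\F$ is infinite. A generic $n$-dimensional subspace $V\subseteq E$ then meets every $\ker(x_i,y_i)$ trivially. Let $B_i=V\cap\ker y_i$, and extend $V\cap\ker x_i$ to a complement $A_i$ of $B_i$ in $V$. Then $\dim A_i=n-\dim B_i\le v$ and $\dim B_i\le n-\dim(V\cap\ker x_i)\le u$.

Apply Theorem~\ref{th:rank} with $r=m$ and $s=g-1-m$, and substitute $g\dim V=\sum_i(\dim A_i+\dim B_i)$. This gives
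\[
\sum_{i\ne j}\dim(A_i\cap B_j)\le\frac{m(m+1)}g\sum_i\dim A_i+\frac{(g-m)(g-m-1)}g\sum_i\dim B_i .
\]
With the best $m$, some $i\ne j$ has $\dim(A_i\cap B_j)\le\delta_g(u,v)$. The kernel of $(x_i,y_j)$ on $V$ lies in $A_i\cap B_j$.
\end{proof}

\subsection{Linear placements}
\begin{theorem}\label{th:lin}
Every PDA with an $L$-linear placement satisfies $KZ\ge L^{-g(g-1)-2}\,B\,\Gamma_g(K,f)$.
\end{theorem}
\begin{proof}
Assume $B\ge1$, and write each of $B$ disjoint blocks as a tuple $(x_i,y_i)_{i=1}^g$. For $i\ne j$, the mirrored cell $(x_i,y_j)$ lies in one of the subspaces of Definition~\ref{def:lin}. By the pigeonhole principle, there is one choice of subspaces $(W_{ij})_{i\ne j}$ that works for at least $B'=B/L^{g(g-1)}$ blocks.

The set of \emph{all} tuples with $(x_i,y_j)\in W_{ij}$ for $i\ne j$ is an affine space. Let $E$ be its direction space, and view $x_i$ and $y_i$ as linear maps on $E$. Since the blocks are disjoint, each projection $(x_i,y_i)$ takes at least $B'$ values. Hence $n=\min_i\rk(x_i,y_i)$ satisfies $q^n\ge B'$. By Corollary~\ref{cor:rank}, some $i\ne j$ has $\dim W_{ij}\ge\rk(x_i,y_j)\ge n-\delta_g(u,v)$. Using \eqref{eq:scale},
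\[
LKZ\ge|W_{ij}|\ge B'\,\Gamma_g(q^v,q^u)\ge B'\,\Gamma_g(K,f)/L.\qedhere
\]
\end{proof}
The loss is polynomial in $L$. For $f=K$, the exponent $\theta_g$ therefore remains optimal even when $L=K^{o(1)}$.

\subsection{Polynomial placements}
Passing to tangent spaces shows that equations of higher degree do not help.

\begin{theorem}\label{th:poly}
Fix finitely many integer polynomials in $u+v$ variables, with common zero set $W\subseteq\mathbb C^{u+v}$, and fix $c>0$. Suppose that for infinitely many primes $p$ there is a PDA with $B\ge cp^{u+v}$, whose rows and columns are labelled injectively in $\F_p^u$ and $\F_p^v$, and whose mirrored cells are zeros of these polynomials modulo $p$. Then $\dim W\ge u+v-\delta_g(u,v)$. For $u=v$, this reads $\dim W\ge(1+\theta_g)u$.
\end{theorem}
\begin{proof}
Let $\mathcal T\subseteq\mathbb C^{g(u+v)}$ be defined by the equations stating that $(x_i,y_j)\in W$ for all $i\ne j$. Its irreducible components are defined over $\overline{\mathbb Q}$. We claim that on some component, all $g$ projections $(x_i,y_i)$ are dominant.

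If not, then for each component some nonzero polynomial over $\overline{\mathbb Q}$ vanishes on one of these projections. Multiply these polynomials and their Galois conjugates, and clear denominators. This gives a nonzero integer polynomial $\Phi$ such that $\prod_i\Phi(x_i,y_i)$ vanishes on $\mathcal T$. By the Nullstellensatz, a nonzero integer multiple of a power of this product lies in the ideal generated over $\mathbb Z$ by the equations of $\mathcal T$. So for large $p$, every block has a cell at which $\Phi=0$ modulo $p$. There are at most $(\deg\Phi)\,p^{u+v-1}$ such cells, contradicting $B\ge cp^{u+v}$. This proves the claim.

Let $E$ be the tangent space of this component at a general point. By generic smoothness in characteristic zero \cite[Sec.~III.10]{Har}, each $(x_i,y_i)$ has rank $u+v$ on $E$. Each $(x_i,y_j)$ with $i\ne j$ maps the component into $W$, so it has rank at most $\dim W$ on $E$. Now apply Corollary~\ref{cor:rank}.
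\end{proof}

\section{Results}\label{sec:res}
\subsection{Fixed gain: proof of Theorem~\ref{th:main}}
The upper bounds are Theorem~\ref{th:upper}. For the lower bounds, let $\epsilon$ be as in Lemma~\ref{lem:blocks}. If $Z/f>\epsilon$, there is nothing to prove, because the claimed orders are at most 1. Otherwise $B\ge\epsilon Kf/g$.

Part (a) now follows from Theorem~\ref{th:lin}. Part (c) follows from Theorem~\ref{th:e} and Lemma~\ref{lem:limit}.

For part (b), Theorem~\ref{th:outer} covers every $m$ when $g\le4$. In general,
\[
\log\frac{\Gamma_{g,m}}{\Gamma_{g,m+1}}=\frac{2(m+1)\log K-2(g-m-1)\log f}{g(g-1)} .
\]
If $K\ge f^{g/2-1}$, this is nonnegative for all $m\ge1$, so $\Gamma_g$ is attained at $m=0$ or $m=1$. Symmetrically, if $f\ge K^{g/2-1}$, it is attained at $m=g-2$ or $m=g-1$. Theorem~\ref{th:outer} applies in both cases.\hfill$\square$

\subsection{Growing gain}
For small $\epsilon$, Corollary~\ref{cor:grow} gives $Z\le K^{1/2+\epsilon}$ with gain $K^{\Omega(\epsilon^2)}$, in place of the gain $K^{\Omega(\epsilon^3)}$ of \cite{AMS}. For large $K=2^d$, it also gives memory ratio at most $K^{-0.207}$ together with gain at least $K^{0.207}$. The corresponding balanced exponent in \cite{AMS} is $0.076$, obtained there in the more demanding non-bipartite setting.

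\subsection{$K=64$ and $K=256$}
Table~\ref{tab:num} evaluates \eqref{eq:span} with all $q_l=2$. It compares the values with the smallest ones reported in \cite{AST} for the same gain. In the rows marked ``dual'', the $v_l$ are the columns of a generator matrix of the dual code. A set spans for the dual code exactly when its complement is independent for the original code. The two entries with $g=4$ can also be obtained from \cite{WPCWC}.

\begin{table}[h]
\caption{Stars per column in $g$-regular $K\times K$ PDAs.}\label{tab:num}
\centering
\begin{tabular}{cclcc}
\toprule
$K$ & $g$ & Vectors $v_l$ & $Z$ in \cite{AST} & $Z$ from Corollary~\ref{cor:code}\\
\midrule
64 & 4 & each nonzero vector of $\F_2^2$ twice & 12 & 10\\
64 & 8 & six distinct nonzero vectors of $\F_2^3$ & 32 & 26\\
64 & 16 & dual of the code for $g=4$ & 48 & 45\\
\midrule
256 & 4 & nonzero vectors of $\F_2^2$, with multiplicities $3,3,2$ & 24 & 18\\
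256 & 8 & nonzero vectors of $\F_2^3$, one of them twice & 80 & 56\\
256 & 16 & odd-weight vectors of $\F_2^4$ & 160 & 107\\
256 & 32 & dual of the code for $g=8$ & 208 & 180\\
256 & 64 & dual of the code for $g=4$ & 234 & 226\\
\bottomrule
\end{tabular}
\end{table}

\section{Conclusion}\label{sec:con}
Group lifting attains the optimal order of cache size among linear placements, for every fixed coding gain and every subpacketization. It is optimal among all PDAs when $g\le4$, or when $f$ and $K$ are sufficiently unbalanced. At linear subpacketization, the cube-root lower bound is not tight for any $g\ge5$.

We have not determined the exponent for unrestricted placements when $g\ge5$ and $f=\Theta(K)$. We have shown only that it lies between $\lambda_g$ and $\theta_g$. The value $\theta_g$ would follow from the entropy analogue of Theorem~\ref{th:rank}, namely
\[
\sum_{i\ne j}H(T\mid X_i,Y_j)\le\lfloor g^2/4\rfloor\,H(T)
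\]
for functions $X_i,Y_i$ of $T$ such that each pair $(X_i,Y_i)$ determines $T$. We have neither a proof nor a counterexample for $g\ge5$. Our results also do not improve the asymptotic rate $K^{o(1)}$ known at constant memory ratio \cite{AMS,STD}.

\end{document}
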